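\documentclass[final,leqno]{siamltex}
\usepackage{amsfonts,amsmath}
\newtheorem{remark}{Remark}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pold}{p^{\rm old}}
\newcommand{\pnew}{p^{\rm new}}

\title{A short proof of the macroscopic limit of a one-dimensional model for aging fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benoit, Le Bris and Leli\`evre have shown that, under a slowly varying shear rate, the stress and the fluidity of a mesoscopic model for aging fluids are approximated to first order by the solutions of macroscopic differential equations. We give a short, self-contained proof of their theorem. It rests on the conservation of mass, written on a time window of bounded length, which one integrating factor turns into a contraction inequality for the fluidity. The same argument yields an error bound for the density that is uniform in the stress variable.
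\end{abstract}

\section{Introduction}

\paragraph{Generalities}
We consider, for $t\ge0$ and $\sigma\in\R$, the equation
\begin{equation}\label{eq:p}
\frac{\partial p}{\partial t}+\dot\gamma(\epsilon t)\frac{\partial p}{\partial\sigma}
=-\chi p+\Big(\int\chi p\Big)\delta_0,\qquad p(0,\cdot)=p_0,
\end{equation}
where $\chi$ is the indicator function of $\R\setminus[-\sigma_c,\sigma_c]$ for a fixed threshold $\sigma_c>0$. The unknown $p$ is the distribution of the local stress in a fluid, and $\epsilon>0$ measures how slowly the shear rate $\dot\gamma$ varies. The fluidity and the stress are
\[
f(t)=\int\chi(\sigma)p(t,\sigma)\,d\sigma,\qquad \tau(t)=\int\sigma p(t,\sigma)\,d\sigma .
\]
We write $f_\epsilon$ and $\tau_\epsilon$ when the dependence on $\epsilon$ matters. Our standing assumptions are
\begin{gather}
\dot\gamma \text{ is $L$-Lipschitz on } [0,\infty),\qquad 0<m\le\dot\gamma\le M,\label{hyp:gamma}\\
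p_0\in L^1(\R),\qquad p_0\ge0,\qquad \int p_0=1,\qquad \int|\sigma|p_0<\infty.\label{hyp:p0}
\end{gather}

The main result of Benoit, Le Bris and Leli\`evre \cite[Theorems 7.1 and 7.2]{BLL} is that, at the macroscopic time $\theta=\epsilon t$, the functions $\tau$ and $f$ lie within $C(1+1/\theta)\epsilon$ of the solutions of explicit differential equations in which $p$ no longer appears. It is deduced from the fact that $p$ stays close to the stationary state of the current shear rate \cite[Theorem 6.1]{BLL}. We prove these three theorems here, without using any result of \cite{BLL}.

\medskip
\paragraph{Some elements on the model and on earlier work}
Equation \eqref{eq:p} is the H\'ebraud--Lequeux model \cite{HL} without its diffusion term. The shear loads each element of the fluid, and an element beyond the threshold is reset to zero stress at rate one. The limit system is related to the phenomenological models of aging in \cite{Derec,Picard}.

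For a constant shear rate, a reset element reaches the threshold after the time $\omega=\sigma_c/\dot\gamma$. The proof in \cite{BLL}, the only one known to us, is built on the delay equation $\dot u(t)+u(t)=u(t-\omega)$. Its fundamental solution is analyzed by Laplace inversion, and \eqref{eq:p} is then compared with a constant-coefficient problem on the whole of $[0,\theta/\epsilon]$. Constants solve the delay equation, so the fundamental solution does not decay. Cancellations must therefore be found in the error terms, which is done with specially designed test functions.

We work instead with the undifferentiated mass balance
\begin{equation}\label{eq:balance}
u(t)+\int_{t-\omega}^t u=1,
\end{equation}
which has only one constant solution. This identity is classical for populations with a refractory period; see \cite{WC} and \cite[Eq.~(7)]{Deger}. Two earlier uses of it are the closest to ours. Pakdaman, Perthame and Salort \cite[Proposition 1]{PPS} iterate it to obtain exponential convergence when $\omega<1$. An argument due to an anonymous referee of \cite{BLL}, reported in Remark~4 there, covers every constant $\omega$. It uses the balance to find, in each window, a point where the fundamental solution equals its limit, and integrates the delay equation from that point with the factor $\e^t$. That argument replaces the Laplace inversion, but leaves the comparison on $[0,\theta/\epsilon]$ untouched.

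Our observation is that the same integrating factor, applied to a \emph{primitive} of the error, gives a contraction for every $\omega$ and tolerates an arbitrary bounded defect in \eqref{eq:balance}. It can therefore be applied directly to the fluidity of the time-dependent problem, and no comparison problem is needed.

General tools for related renewal equations include Doeblin's method \cite{Gabriel,CY,BCG} and comparison principles for Volterra equations \cite{CCT}. Doeblin's method would require here a uniform minorization of the evolution operators on the whole line, followed by a perturbation argument. The scalar Lemma~\ref{lem:window} below makes both unnecessary.

\medskip
\paragraph{Plan of our contribution}
Sections \ref{sec:ss} and \ref{sec:prop} contain the stationary states and the method of characteristics. This material is in \cite{BLL}, and is reproved for completeness. The new argument is in Section~\ref{sec:long}. The macroscopic limit, Theorem~\ref{th:macro}, follows in Section~\ref{sec:macro}. Throughout, we set
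\[
a(t)=\dot\gamma(\epsilon t),\qquad \Gamma(t)=\int_0^t a,\qquad
\varsigma=\frac{2\sigma_c}{m},\qquad c=\frac{m}{\sigma_c+M}.
\]
The letter $K$, like the constant implicit in $O(\cdot)$, may change from line to line. It depends only on $\sigma_c,m,M,L$ and, in Section~\ref{sec:macro}, on the initial values. It never depends on $\epsilon$ or on time.

\section{Stationary states}\label{sec:ss}

Let $\alpha\in[m,M]$ be a constant shear rate. An integrable solution of $\alpha P'=-\chi P+(\int\chi P)\delta_0$ vanishes on $(-\infty,0)$ and is a multiple of $\e^{-(\sigma-\sigma_c)_+/\alpha}$ on $(0,\infty)$. Every such function satisfies the jump condition $\alpha P(0^+)=\int\chi P$. The only stationary probability density is therefore
\[
P_\alpha(\sigma)=\frac{\e^{-(\sigma-\sigma_c)_+/\alpha}}{\sigma_c+\alpha}\,{\bf 1}_{\{\sigma>0\}}.
\]
The fluidity and the stress of $P_{a(t)}$ are the functions of time
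\begin{equation}\label{eq:bars}
\bar f=\frac{a}{\sigma_c+a},\qquad
\bar\tau=a+\int_{-\sigma_c}^{\sigma_c}\sigma P_a
=a+\frac{\sigma_c^2}{2(\sigma_c+a)}=\frac{\sigma_c+a}{2}\,\big(1+\bar f^{\,2}\big).
\end{equation}
By \eqref{hyp:gamma}, both are bounded by $K$ and are $K\epsilon$-Lipschitz. Moreover $c\le\bar f\le1$.

\section{Properties of the solution}\label{sec:prop}

The fraction of mass that survives from time $s$ to time $t$ along the characteristic $u\mapsto\xi+\Gamma(u)$ is
\begin{equation}\label{eq:S}
S(s,t,\xi)=\exp\Big(-\int_s^t\chi(\xi+\Gamma(u))\,du\Big)\le \e^{\varsigma-(t-s)}.
\end{equation}
The inequality holds because the characteristic has speed at least $m$, and so spends a time at most $\varsigma$ in $[-\sigma_c,\sigma_c]$.

\medskip
\begin{lemma}\label{lem:sol}
Equation \eqref{eq:p} has a unique distributional solution $p$ in $C^0([0,\infty);L^1)$. Each $p(t,\cdot)$ is a probability density, so that $f$ is continuous and $0\le f\le1$. We have $p=\pold+\pnew$, where
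\begin{align}
\pold(t,\xi+\Gamma(t))&=p_0(\xi)\,S(0,t,\xi), &&\xi\in\R,\label{eq:old}\\
\pnew(t,\Gamma(t)-\Gamma(s))&=\frac{f(s)}{a(s)}\,S(s,t,-\Gamma(s)), &&0<s<t,\label{eq:new}
\end{align}
and $\pnew(t,\cdot)=0$ outside $(0,\Gamma(t))$. The stress is locally absolutely continuous, and
\begin{equation}\label{eq:tau}
\dot\tau+\tau=a+\int_{-\sigma_c}^{\sigma_c}\sigma p .
\end{equation}
\end{lemma}

\begin{proof}
Given a locally bounded measurable function $f$, define $p$ by \eqref{eq:old}--\eqref{eq:new}. For every Borel function $\varphi$ of at most linear growth, a change of variables gives
\begin{equation}\label{eq:duhamel}
\begin{split}
\int\varphi\,p(t,\cdot)={}&\int\varphi(\xi+\Gamma(t))\,S(0,t,\xi)\,p_0(\xi)\,d\xi\\
&+\int_0^t\varphi(\Gamma(t)-\Gamma(s))\,S(s,t,-\Gamma(s))\,f(s)\,ds.
\end{split}
\end{equation}
Taking $\varphi=\chi$, we see that the condition $f=\int\chi p$ is a linear Volterra equation whose source and kernel take values in $[0,1]$. The $n$th term of its Neumann series lies in $[0,t^n/n!]$, so it has a solution with $0\le f(t)\le\e^t$. We choose this $f$. Then $p\ge0$. By dominated convergence, $t\mapsto p(t,\cdot+\Gamma(t))$ is continuous in $L^1$, hence so is $t\mapsto p(t,\cdot)$.

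If $\varphi$ is $C^1$ with bounded derivative, then $t\mapsto\varphi(\xi+\Gamma(t))S(s,t,\xi)$ is locally Lipschitz, with derivative $(a(t)\varphi'-\chi\varphi)(\xi+\Gamma(t))\,S(s,t,\xi)$. By Fubini's theorem, \eqref{eq:duhamel} is thus locally absolutely continuous in $t$, and
\[
\frac{d}{dt}\int\varphi p=\int(a\varphi'-\chi\varphi)\,p+\varphi(0)f .
\]
This is the weak form of \eqref{eq:p}. The choice $\varphi=1$ gives $\int p=1$, and $\varphi(\sigma)=\sigma$ then gives \eqref{eq:tau}.

Finally, let $q$ be the difference of two solutions. For $\psi\in C_c^\infty(\R)$ with $|\psi|\le1$, the equation yields
$\big|\frac{d}{dt}\int\psi(\sigma-\Gamma(t))\,q(t,\sigma)\,d\sigma\big|\le2\|q(t)\|_{L^1}$.
Integrating and taking the supremum over $\psi$, we get $\|q(t)\|_{L^1}\le2\int_0^t\|q(s)\|_{L^1}\,ds$. Gronwall's lemma gives $q=0$.
\end{proof}

\medskip
By \eqref{eq:S} and \eqref{eq:old}, the mass that has never been reset decays exponentially:
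\begin{equation}\label{eq:olddecay}
\|\pold(t,\cdot)\|_{L^1}\le\e^{\varsigma-t},\qquad
\|\pold(t,\cdot)\|_{L^\infty}\le\e^{\varsigma-t}\|p_0\|_{L^\infty}.
\end{equation}

\section{Longtime convergence for a slowly varying shear rate}\label{sec:long}

Set
\[
\rho=\int_0^{\sigma_c/m}v\,\e^{-v}\,dv<1,\qquad
b=\frac12\min\Big(c,\frac1\varsigma\log\frac1\rho\Big),\qquad
E(t)=\epsilon+\e^{-bt}.
\]
We shall use that $0<b<c<\min(1,m/M)$, that $\rho\,\e^{b\varsigma}<1$, and that
\begin{equation}\label{eq:E}
E(s)\le\e^{b(t-s)}E(t)\qquad\text{for }0\le s\le t.
\end{equation}

\begin{theorem}\label{th:long}
Assume \eqref{hyp:gamma} and \eqref{hyp:p0}. For all $\epsilon>0$ and $t\ge0$,
\begin{align}
|f(t)-\bar f(t)|&\le KE(t),\label{eq:convf}\\
\|\pnew(t,\cdot)-P_{a(t)}\|_{L^\infty}&\le KE(t).\label{eq:convp}
\end{align}
If moreover $p_0\in L^\infty$, then $\|p(t,\cdot)-P_{a(t)}\|_{L^\infty}\le K(1+\|p_0\|_{L^\infty})E(t)$.
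\end{theorem}

\medskip
For $t=\theta/\epsilon$, this contains both estimates of \cite[Theorem 6.1]{BLL}. The additional term $\epsilon(\sigma-\sigma_c)_+^2$ and the restrictions on $\sigma$ and $\theta/\epsilon$ in that statement are not needed. The proof relies on the following lemma.

\medskip
\begin{lemma}[Contraction on one window]\label{lem:window}
Let $\omega>0$, and let $g$ be continuous on $[t-2\omega,t]$, with $|g|\le D$ there. Assume that
\begin{equation}\label{eq:defect}
\Big|g(s)+\int_{s-\omega}^s g\Big|\le\eta\qquad\text{for all }s\in[t-\omega,t].
\end{equation}
Then $|g(t)|\le 2\eta+D\int_0^\omega v\,\e^{-v}\,dv$.
\end{lemma}

\medskip
\begin{proof}
Let $G(s)=\int_{t-\omega}^s g$. For $s\in[t-\omega,t]$, assumption \eqref{eq:defect} reads $|G'(s)+G(s)-G(s-\omega)|\le\eta$, and we have $|G(s-\omega)|\le D\,(t-s)$. Since $G(t-\omega)=0$,
\[
|G(t)|=\Big|\int_{t-\omega}^t\e^{s-t}(G'+G)(s)\,ds\Big|\le\eta+D\int_0^\omega v\,\e^{-v}\,dv .
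\]
Finally, \eqref{eq:defect} at $s=t$ gives $|g(t)|\le\eta+|G(t)|$.
\end{proof}

\medskip
{\em Proof of Theorem \ref{th:long}.} We first show that $f$ almost satisfies \eqref{eq:balance}. We then estimate the fluidity, and lastly the density.

\subparagraph*{Step 1: Mass balance}
Fix $t\ge\varsigma$ and put $\omega=\sigma_c/a(t)\le\varsigma/2$. Let $s\in[t-\omega,t]$. Since $s\ge\varsigma/2$ and $a\ge m$, there is $w\in(0,\varsigma/2]$ such that $\Gamma(s)-\Gamma(s-w)=\sigma_c$. By the mean value theorem, $w=\sigma_c/a(u)$ for some $u\in[t-\varsigma,t]$, so that $|w-\omega|\le K\epsilon$.

The reset mass that lies below the threshold at time $s$ is exactly the mass reset during $[s-w,s]$. Indeed, \eqref{eq:duhamel} with $\varphi=1-\chi$ reads
\[
1-f(s)=\int_{-\sigma_c}^{\sigma_c}\pold(s,\cdot)+\int_{s-w}^s f .
\]
Using \eqref{eq:olddecay} and $0\le f\le1$, we obtain
\begin{equation}\label{eq:approx}
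\Big|f(s)+\int_{s-\omega}^s f-1\Big|\le\e^{\varsigma-s}+|w-\omega|\le KE(t),\qquad s\in[t-\omega,t].
\end{equation}

\subparagraph*{Step 2: Estimate of the fluidity}
Keep $t\ge\varsigma$ fixed. Since $(1+\omega)\bar f(t)=1$, estimate \eqref{eq:approx} says that $g(s)=f(s)-\bar f(t)$ satisfies \eqref{eq:defect} with $\eta=KE(t)$. Let $d=|f-\bar f|$. Then $|g(t)|=d(t)$, and $|g|\le d+K\epsilon$ on $[t-\varsigma,t]$ because $\bar f$ is $K\epsilon$-Lipschitz. As $\omega\le\sigma_c/m$, Lemma~\ref{lem:window} gives
\begin{equation}\label{eq:contraction}
d(t)\le\rho\max_{[t-\varsigma,t]}d+KE(t)\qquad\text{for all }t\ge\varsigma .
\end{equation}
We conclude in the usual way for inequalities of Halanay type \cite{Halanay}. The number $N=\sup_{t\ge0}d(t)/E(t)$ is finite, since $d\le1$ and $E\ge\epsilon$. On $[0,\varsigma]$ we have $d/E\le\e^{b\varsigma}$. On $[\varsigma,\infty)$ we have $d/E\le\rho\,\e^{b\varsigma}N+K$, by \eqref{eq:contraction} and \eqref{eq:E}. Hence $N\le\rho\,\e^{b\varsigma}N+K$. Since $\rho\,\e^{b\varsigma}<1$, this proves \eqref{eq:convf}.

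\subparagraph*{Step 3: Estimate of the density}
Let $t\ge0$. For $\sigma\le0$, both $\pnew$ and $P_{a(t)}$ vanish. For $\sigma\ge\Gamma(t)\ge mt$, we have $\pnew(t,\sigma)=0$ and $P_{a(t)}(\sigma)\le K\e^{-mt/M}\le KE(t)$.

In the remaining case, $\sigma=\Gamma(t)-\Gamma(s)$ with $0<s<t$ and $t-s\le\sigma/m$. By the mean value theorem, the characteristic leaving $0$ at time $s$ has spent the time $(\sigma-\sigma_c)_+/a(u)$ above the threshold, for some $u\in[s,t]$. Thus \eqref{eq:new} becomes
\[
\pnew(t,\sigma)=\frac{f(s)-\bar f(s)}{a(s)}\,S(s,t,-\Gamma(s))+H(a(s),a(u)),
\qquad H(\alpha,\beta)=\frac{\e^{-(\sigma-\sigma_c)_+/\beta}}{\sigma_c+\alpha}.
\]
By \eqref{eq:convf}, \eqref{eq:S} and \eqref{eq:E}, the first term has modulus at most $KE(s)\e^{-(t-s)}\le KE(t)$. For the second, note that $H(a(t),a(t))=P_{a(t)}(\sigma)$, and that $|\nabla H|\le K(1+\sigma)\e^{-\sigma/M}$ on $[m,M]^2$. Both $a(s)$ and $a(u)$ are within $L\epsilon\sigma/m$ of $a(t)$, so
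\[
|H(a(s),a(u))-P_{a(t)}(\sigma)|\le K\epsilon\,\sigma(1+\sigma)\e^{-\sigma/M}\le K\epsilon .
\]
This proves \eqref{eq:convp}. The last assertion of the theorem follows from \eqref{eq:olddecay}.\hfill\endproof

\section{Macroscopic limit}\label{sec:macro}

The two closures proposed in \cite{BLL} are, in the macroscopic time $\theta$, the equation
\begin{equation}\label{eq:mac1}
\epsilon\frac{d\tau_\epsilon^*}{d\theta}=-\tau_\epsilon^*+\frac{\sigma_c^2}{2(\sigma_c+\dot\gamma(\theta))}+\dot\gamma(\theta)
\end{equation}
and the system
\begin{equation}\label{eq:mac2}
\left\{
\begin{aligned}
\epsilon\frac{d\tau_\epsilon^{**}}{d\theta}&=-\kappa(\theta)f_\epsilon^{**}\tau_\epsilon^{**}+\dot\gamma(\theta),\\
\epsilon\frac{df_\epsilon^{**}}{d\theta}&=-f_\epsilon^{**}+\frac{\dot\gamma(\theta)}{\sigma_c+\dot\gamma(\theta)},
\end{aligned}
\right.
\qquad
\kappa(\theta)=\frac{2}{1+\big(1+\sigma_c/\dot\gamma(\theta)\big)^{-2}} .
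\end{equation}
If one solves for $f_\epsilon^{**}$ first, each of these equations is linear, so their solutions are global and unique.

\medskip
\begin{theorem}\label{th:macro}
Assume \eqref{hyp:gamma} and \eqref{hyp:p0}. Supply \eqref{eq:mac1} and \eqref{eq:mac2} with arbitrary real initial values, independent of $\epsilon$. There is a constant $K$ such that, for all $\epsilon>0$ and $\theta>0$,
\begin{multline}\label{eq:main}
\Big|\tau_\epsilon\Big(\frac\theta\epsilon\Big)-\tau_\epsilon^*(\theta)\Big|
+\Big|\tau_\epsilon\Big(\frac\theta\epsilon\Big)-\tau_\epsilon^{**}(\theta)\Big|
+\Big|f_\epsilon\Big(\frac\theta\epsilon\Big)-f_\epsilon^{**}(\theta)\Big|\\
\le K\big(\epsilon+\e^{-b\theta/\epsilon}\big)\le\frac Kb\Big(1+\frac1\theta\Big)\epsilon .
\end{multline}
\end{theorem}

This contains Theorems 7.1 and 7.2 of \cite{BLL}, which assume in addition that $p_0\in L^\infty$ and $\theta/\epsilon>\varsigma$. We need one standard estimate for linear differential equations.

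\medskip
\begin{lemma}\label{lem:ode}
Let $A\ge0$. On $[0,\infty)$, let $\lambda$ be continuous and $y$ be locally absolutely continuous, with
\[
\lambda(t)\ge c-A\e^{-t},\qquad |y(0)|\le A,\qquad |\dot y+\lambda y|\le AE\quad\text{a.e.}
\]
Then $|y|\le A\e^A\big(1+\frac1{c-b}\big)E$.
\end{lemma}

\medskip
\begin{proof}
For $0\le s\le t$, we have $\exp(-\int_s^t\lambda)\le\e^{A-c(t-s)}$. Variation of constants gives
\[
|y(t)|\le A\e^A\Big(\e^{-ct}+\int_0^t\e^{-c(t-s)}E(s)\,ds\Big),
\]
and the result follows from \eqref{eq:E} and $b<c$.
\end{proof}

\medskip
{\em Proof of Theorem \ref{th:macro}.} We regard all functions, including $\kappa$, as functions of $t=\theta/\epsilon$, and drop the index $\epsilon$. We show that each stress is $\bar\tau+O(E)$ and each fluidity is $\bar f+O(E)$. For $f$, this is \eqref{eq:convf}.

\subparagraph*{Step 1: Approximation of $\tau$, $\tau^*$ and $f^{**}$}
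By \eqref{eq:olddecay} and \eqref{eq:convp}, we have $\int_{-\sigma_c}^{\sigma_c}|p-P_a|=O(E)$. In view of \eqref{eq:bars}, equations \eqref{eq:tau}, \eqref{eq:mac1} and \eqref{eq:mac2} thus give
\[
\dot\tau+\tau=\bar\tau+O(E),\qquad \dot\tau^*+\tau^*=\bar\tau,\qquad \dot f^{**}+f^{**}=\bar f .
\]
Since $\bar\tau$ and $\bar f$ are $K\epsilon$-Lipschitz, Lemma~\ref{lem:ode} with $\lambda=1$ applies to $\tau-\bar\tau$, to $\tau^*-\bar\tau$ and to $f^{**}-\bar f$. These three functions are therefore $O(E)$.

\subparagraph*{Step 2: Approximation of $\tau^{**}$}
We have $\kappa=2/(1+\bar f^{\,2})\in[1,2]$, so that $\kappa\bar f\bar\tau=a$ by \eqref{eq:bars}. Hence $y=\tau^{**}-\bar\tau$ satisfies, by Step 1,
\[
\dot y+\kappa f^{**}y=\kappa\bar\tau\,(\bar f-f^{**})-\frac{d\bar\tau}{dt}=O(E).
\]
Since $\bar f\ge c$, the equation for $f^{**}$ gives $f^{**}(t)\ge c-|f^{**}(0)-c|\,\e^{-t}$. Consequently
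\[
\kappa f^{**}\ge c-2\,|f^{**}(0)-c|\,\e^{-t},
\]
whatever the sign of $f^{**}(0)$. Lemma~\ref{lem:ode} with $\lambda=\kappa f^{**}$ shows that $y=O(E)$.

The first inequality in \eqref{eq:main} now follows from the triangle inequality. The second follows from $\e^{-x}\le1/x$ for $x>0$, and from $b<1$.\hfill\endproof

\medskip
\begin{remark}
The exponent $b$ is explicit, but we have not tried to optimize it. For a constant shear rate, \cite[Theorem 5.1]{BLL} gives an exponent in terms of the characteristic equation of the delay equation. That separate refinement does not appear in the statements of Theorems 6.1, 7.1 and 7.2 of \cite{BLL}, and we neither use nor reprove it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCG}
{\sc V. Bansaye, B. Cloez, and P. Gabriel}, {\em Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions}, Acta Appl. Math., 166 (2020), pp.~29--72; arXiv:1710.05584.

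\bibitem{BLL}
{\sc D. Benoit, C. Le Bris, and T. Leli\`evre}, {\em Macroscopic limit of a one-dimensional model for aging fluids}, Multiscale Model. Simul., 12 (2014), pp.~1335--1378. Statements are numbered as in arXiv:1310.3935.

\bibitem{CCT}
{\sc M.~J. C\'aceres, J.~A. Ca\~nizo, and N. Torres}, {\em Comparison principles and asymptotic behavior of delayed age-structured neuron models}, arXiv:2502.13553, 2025.

\bibitem{CY}
{\sc J.~A. Ca\~nizo and H. Yolda\c{s}}, {\em Asymptotic behaviour of neuron population models structured by elapsed-time}, Nonlinearity, 32 (2019), pp.~464--495; arXiv:1803.07062.

\bibitem{Deger}
{\sc M. Deger, M. Helias, S. Cardanobile, F.~M. Atay, and S. Rotter}, {\em Nonequilibrium dynamics of stochastic point processes with refractoriness}, Phys. Rev. E, 82 (2010), 021129; arXiv:1002.3798.

\bibitem{Derec}
{\sc C. Derec, A. Ajdari, and F. Lequeux}, {\em Rheology and aging: a simple approach}, Eur. Phys. J. E, 4 (2001), pp.~355--361.

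\bibitem{Gabriel}
{\sc P. Gabriel}, {\em Measure solutions to the conservative renewal equation}, ESAIM Proc. Surveys, 62 (2018), pp.~68--78.

\bibitem{Halanay}
{\sc A. Halanay}, {\em Differential Equations: Stability, Oscillations, Time Lags}, Academic Press, New York, 1966.

\bibitem{HL}
{\sc P. H\'ebraud and F. Lequeux}, {\em Mode-coupling theory for the pasty rheology of soft glassy materials}, Phys. Rev. Lett., 81 (1998), pp.~2934--2937.

\bibitem{PPS}
{\sc K. Pakdaman, B. Perthame, and D. Salort}, {\em Relaxation and self-sustained oscillations in the time elapsed neuron network model}, SIAM J. Appl. Math., 73 (2013), pp.~1260--1279. Statements are numbered as in arXiv:1109.3014.

\bibitem{Picard}
{\sc G. Picard, A. Ajdari, L. Bocquet, and F. Lequeux}, {\em Simple model for heterogeneous flows of yield stress fluids}, Phys. Rev. E, 66 (2002), 051501.

\bibitem{WC}
{\sc H.~R. Wilson and J.~D. Cowan}, {\em Excitatory and inhibitory interactions in localized populations of model neurons}, Biophys. J., 12 (1972), pp.~1--24.

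\end{thebibliography}
\end{document}
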